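\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\modd}{mod}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
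\newcommand{\eps}{\varepsilon}

\title{Maximal Green Sequences and the Range of the Red Path Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a maximal green sequence of length $m$, in an abelian length category of rank $n$, that no stability function induces if and only if $n\geq 3$ and $m\geq n+6$. We construct an algebra of rank three, and a quiver with six vertices, which have maximal green sequences but none that comes from a stability function. Finally we determine all quivers on a tree or a cycle whose maximal green sequences are all induced by red paths.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Rudakov \cite{Ru} based the theory of stability in an abelian category $\A$ on a single axiom, the see-saw property. When $\A$ is a length category, a stability function $\phi$ in his sense gives a chain of torsion classes $\T_p$, indexed by the phases. Br\"ustle, Smith and Treffinger proved that, if no maximal phase is attained, this chain is a maximal green sequence exactly when it is finite and each phase carries at most one stable object \cite[Theorem 3.5]{BST}. Their theorem does not say which maximal green sequences arise in this way. We call these sequences \emph{induced}. They conjectured that every maximal green sequence is induced, and that one can always use the stability function of a \emph{red path} \cite[Conjecture 4.14]{BST}.

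The closest work to ours is that of Li and Qu \cite{LQ}. They gave a linear criterion for being induced, and showed that an induced sequence is always induced by a red path. They proved the conjecture for sequences of length at most six, and disproved it by a sequence of length eleven in type $D_4$. The smaller class of \emph{linear} sequences, those induced by central charges, is studied in \cite{Ig,AI,LL}.

Our first result gives the exact range of ranks and lengths in which the conjecture holds.

\begin{theorem}[Theorem \ref{range}]
There is a non-induced maximal green sequence of length $m$ in some abelian length category of rank $n$ if and only if $n\geq 3$ and $m\geq n+6$.
\end{theorem}

So a sequence with at most five non-simple bricks is induced by a red path, and so is any sequence of length at most eight. The smallest counterexample has rank three and length nine.

Many applications need only one maximal green sequence. One may therefore hope that a category with a maximal green sequence always has an induced one. We show that this weaker form of the conjecture also fails, even in the setting of cluster algebras.

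\begin{theorem}[Theorems \ref{rigid} and \ref{six}, Corollary \ref{unique}]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every maximal green sequence of a finite dimensional algebra $A$ is the only maximal green sequence of some trivial extension $A\ltimes M$. In particular, there is an algebra of rank three whose only maximal green sequence is not induced.
\item There is a quiver with six vertices, without loops or $2$-cycles, which has a maximal green sequence but no induced one, and hence no linear one.
\end{enumerate}
\end{theorem}

Lastly we settle the conjecture for a class of path algebras that contains all Dynkin and Euclidean types. The answer depends on the orientation.

\begin{theorem}[Theorem \ref{class}]\label{introclass}
Let $Q$ be an acyclic quiver whose underlying graph is a tree or a cycle. Every maximal green sequence in $\rep Q$ is induced by a red path if and only if $Q$ is one of the following:
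\begin{enumerate}[label=(\alph*)]
\item a quiver of type $A$ in which no four arrows, consecutive or not, read from left to right as $\to\,\to\,\leftarrow\,\leftarrow$ or $\leftarrow\,\leftarrow\,\to\,\to$;
\item a quiver of type $D_4$ or $\widetilde D_4$ whose central vertex is a source or a sink;
\item a cycle in which all arrows but one have the same direction, or the square with alternating orientation.
\end{enumerate}
\end{theorem}

We do not classify acyclic quivers on other graphs. Throughout, algebras and modules are finite dimensional over an algebraically closed field $\Bbbk$, and paths are composed from right to left.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bricks and stability functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects known results. Let $\A$ be an essentially small abelian length category with simple objects $S_1,\dots,S_n$. We identify $K_0(\A)$ with $\Z^n$ by $[S_i]=e_i$. An object \emph{contains} $i$ if $S_i$ is one of its composition factors. Vectors and linear forms are compared coordinatewise, and $v(i)$ is the $i$-th coordinate of $v$.

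\subsection{Maximal green sequences}

A \emph{maximal green sequence} $\G$ is a chain of torsion classes $0=\T_0\subsetneq\dots\subsetneq\T_m=\A$ that cannot be refined. Its \emph{length} is $m$. We write $\F_k$ for the torsion-free class of $\T_k$ and $t_kX$ for the torsion subobject of $X$.

A \emph{brick} is an object whose endomorphisms form a division ring. No torsion class lies strictly between $\T_{k-1}$ and $\T_k$ if and only if $\T_k\cap\F_{k-1}=\Filt(B_k)$ for a brick $B_k$, see \cite{BCZ,AP,LL}. We identify $\G$ with $(B_1,\dots,B_m)$ and put $\beta_k=[B_k]$. Since $t_kX/t_{k-1}X\in\Filt(B_k)$ for every $X$, we have the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item $\T_k=\Filt(B_1,\dots,B_k)$ and $\F_k=\Filt(B_{k+1},\dots,B_m)$.
\item Proper quotients of $B_k$ lie in $\T_{k-1}$, and proper subobjects of $B_k$ lie in $\F_k$.
\item If a brick $X$ does not occur in $\G$, then $0\neq t_kX\neq X$ for some $k$. In particular every simple object occurs in $\G$.
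\end{enumerate}
Here (G2) follows by comparing lengths, and (G3) holds because $B_k$ is the only brick in $\Filt(B_k)$.

A sequence of bricks $(B_1,\dots,B_m)$ is \emph{Hom-ordered} if $\Hom(B_i,B_j)=0$ for $i<j$. Maximal green sequences are Hom-ordered, and we use two converses.
\begin{enumerate}[label=(G\arabic*),start=4]
\item A Hom-ordered sequence is a maximal green sequence if every object has a filtration $0=X_0\subseteq\dots\subseteq X_m$ with $X_k/X_{k-1}\in\Filt(B_k)$. Indeed, (G1) then defines torsion pairs with $\T_k\cap\F_{k-1}=\Filt(B_k)$.
\item Over an algebra, a finite Hom-ordered sequence into which no brick can be inserted is a maximal green sequence (Igusa, Demonet; see \cite[Theorem A.3]{Ke}). So if there are finitely many bricks, every Hom-ordered sequence is a subsequence of a maximal green sequence.
\end{enumerate}

\subsection{The criterion of Li and Qu}

A \emph{stability function} $\phi$ maps the isomorphism classes of non-zero objects to a totally ordered set. For every exact sequence $0\to L\to M\to N\to 0$ of non-zero objects, the phases $\phi(L),\phi(M),\phi(N)$ must be strictly increasing, strictly decreasing or all equal. For each phase $p$, the objects whose non-zero quotients all have phase $\geq p$ form a torsion class $\T^\phi_p$. Its torsion-free class $\F^\phi_p$ consists of the objects whose non-zero subobjects all have phase $<p$ \cite[Section 2]{BST}. We say that $\phi$ \emph{induces} $\G$ if the classes $\T_p^\phi$, together with $0$ and $\A$, are exactly those of $\G$.

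A \emph{red path} is a continuous map $\gamma:[0,1]\to\R^n$ from $(1,\dots,1)$ to $(-1,\dots,-1)$ such that $\gamma(t)\cdot[M]$ has a unique zero $t_M$ for each $M\neq0$. Then $M\mapsto t_M$ is a stability function \cite[Theorem 4.8]{BST}.

\begin{defi}
An \emph{excursion} on a sequence $(B_1,\dots,B_m)$ is a family of real numbers $c_k=c(B_k)$ whose partial sums $v_k=\sum_{j\leq k}c_j\beta_j$ satisfy $v_k\geq0$ for all $k$ and $v_m=0$.
\end{defi}

An excursion on a subsequence extends by zero to the whole sequence. We often use the following rule.
\begin{equation}\label{sign}
\text{The first brick containing a given $i$ has $c\geq 0$, and the last one has $c\leq0$.}
\end{equation}

The next theorem is the case of maximal green sequences in \cite[Theorems 1.1 and 1.3]{LQ}. We include a proof for completeness.

\begin{theorem}[Li--Qu]\label{crit}
For a maximal green sequence $\G$ the following are equivalent:
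\begin{enumerate}[label=(\alph*)]
\item $\G$ is induced;
\item some stability function satisfies $\phi(B_1)>\dots>\phi(B_m)$;
\item every excursion on $\G$ is zero;
\item there are linear forms $\theta_1,\dots,\theta_m$, strictly increasing in each coordinate, with $\theta_k(\beta_k)=0$;
\item $\G$ is induced by a red path.
\end{enumerate}
Moreover, the phase of an object under any stability function depends only on its class.
\end{theorem}

\begin{proof}
If $0\to L\to M\to N\to0$ is exact, then $M\oplus L\oplus N$ is an extension of $L\oplus N$ by itself. So it has the phase of $L\oplus N$, and hence so does $M$. Splitting off one composition factor at a time gives the last assertion.

(a) implies (b): If $\T_k=\T^\phi_p$ with $0<k<m$, then $\phi(B_k)\geq p>\phi(B_{k+1})$.

(b) implies (c): Excursions form a rational polyhedral cone, so it suffices to exclude non-zero integral ones. The first non-zero $v_k$ has $\phi(v_k)=\phi(\beta_k)$. Whenever $v_k\neq0$ and $\phi(v_k)\geq\phi(\beta_k)>\phi(\beta_{k+1})$, the see-saw property gives $v_{k+1}\neq0$ and $\phi(v_{k+1})>\phi(\beta_{k+1})$, for either sign of $c_{k+1}$. Hence $v_m\neq0$, a contradiction.

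(c) implies (d): Consider the space of all tuples $(\theta_{k+1}-\theta_k)_{0<k<m}$ with $\theta_k(\beta_k)=0$ for all $k$. Summing by parts, its annihilator consists of the $(v_k)_{0<k<m}$ with $v_k-v_{k-1}\in\R\beta_k$ for all $k$, where $v_0=v_m=0$. This annihilator has no non-zero non-negative element. By Gordan's theorem the space has a strictly positive element.

(d) implies (e): Scale the $\theta_k$ by a common factor so that all entries lie in $(-1,1)$. The polygonal path through $(1,\dots,1),\theta_m,\dots,\theta_1,(-1,\dots,-1)$ decreases strictly in each coordinate, so it is red. Its stability function $\phi$ satisfies (b). Given $p$, let $k$ be the number of $B_j$ of phase $\geq p$. Then (G1) gives $\T_k\subseteq\T^\phi_p$ and $\F_k\subseteq\F^\phi_p$, so $\T_k=\T_p^\phi$.

Clearly (e) implies (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank and length of non-induced sequences}
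%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we attach simplicial cones to a maximal green sequence and follow an excursion through their facets. For algebras these cones are familiar from $\tau$-tilting theory, where the facets correspond to $g$-vectors, see \cite{BST2}. We need them in an arbitrary length category.

\subsection{The cones of a maximal green sequence}

Fix $\G=(B_1,\dots,B_m)$. For $0\leq k\leq m$, let $\Gamma_k\subseteq\R^n$ be the convex cone generated by $\beta_1,\dots,\beta_k,-\beta_{k+1},\dots,-\beta_m$.

\begin{prop}\label{cones}
Each $\Gamma_k$ is generated by a basis of $\R^n$. For $k\geq1$, the vector $-\beta_k$ spans an extremal ray of $\Gamma_{k-1}$, and $\beta_k$ spans an extremal ray of $\Gamma_k$.
\end{prop}

\begin{proof}
Let $\Hh_k\subseteq D^b(\A)$ consist of the complexes with $H^{-1}\in\F_k$, $H^0\in\T_k$ and no other cohomology. By \cite{HRS} it is the heart of a bounded $t$-structure, and $(\F_k[1],\T_k)$ is a torsion pair in it. So $K_0(\Hh_k)=\Z^n$, and every object of $\Hh_k$ is filtered by $B_1,\dots,B_k,B_{k+1}[1],\dots,B_m[1]$. Thus $\Gamma_k$ is generated by the classes of the objects of $\Hh_k$. For the first claim it suffices to show that $\Hh_k$ is a length category. This holds for $\Hh_0=\A[1]$. Assume it for $\Hh_{k-1}$.

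We show that $B_k[1]$ is simple in $\Hh_{k-1}$. A non-zero quotient has the form $f[1]:B_k[1]\to Y[1]$ with $Y\in\F_{k-1}$, $f\neq0$ and $\coker f\in\T_{k-1}$. Then $Y\in\T_k\cap\F_{k-1}$, so there is an epimorphism $\pi:Y\to B_k$. As $\Hom(\coker f,B_k)=0$, the map $\pi f$ is non-zero, hence invertible. So $f$ is a split monomorphism, and $\coker f\in\T_{k-1}\cap\F_{k-1}=0$. Thus $B_k[1]$ is simple, and $-\beta_k$ is extremal in $\Gamma_{k-1}$.

Let $\mu$ be the linear form that counts composition factors $B_k[1]$ in $\Hh_{k-1}$, and let $\lambda$ count all the others. The objects $B_i$ with $i<k$ and $B_j[1]$ with $j>k$ do not lie in $\Filt(B_k)[1]$, so $\lambda$ is positive on them. Since $\lambda(\beta_k)=0$, the vector $\beta_k$ is extremal in $\Gamma_k$. For a large integer $N$, the form $N\lambda-\mu$ is positive on these objects and on $B_k$. It therefore takes positive integer values on all non-zero objects of $\Hh_k$, so $\Hh_k$ is a length category.
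\end{proof}

Call the $n$ inward unit normals of the facets of $\Gamma_k$ the \emph{forms at time $k$}. Each form $g$ is positive on exactly one extremal ray of $\Gamma_k$. This ray is spanned by one of the given generators $\pm\beta_j$, which we call the \emph{edge} of $g$ at time $k$. Each edge is a non-negative or a non-positive vector, and we call it \emph{positive} or \emph{negative} accordingly.

We have $\Gamma_{k-1}+\R\beta_k=\Gamma_k+\R\beta_k$. So the times $k-1$ and $k$ share the $n-1$ forms that vanish on $\beta_k$. One form, with edge $-\beta_k$, \emph{dies} at step $k$, and one form, with edge $\beta_k$, is \emph{born}. The dying form never returns, because $\beta_k\in\Gamma_j$ for all $j\geq k$. Hence there are $n+m$ forms in total.

The forms at time $0$ are the $-e_i^*$, and those at time $m$ are the $e_i^*$. We call the other $m-n$ forms \emph{inner}. The form $-e_i^*$ dies at the first brick containing $i$, and $e_i^*$ is born at the last one. Let $J_k$ be the set of those $i$ contained both in one of $B_1,\dots,B_k$ and in one of $B_{k+1},\dots,B_m$. Then there are $|J_k|$ inner forms at time $k$, and their edges are a basis of the coordinate subspace $\R^{J_k}$. Finally, (G3) gives
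\begin{equation}\label{coh}
e_i\in\Gamma_k\quad\text{or}\quad -e_i\in\Gamma_k\qquad\text{for all $i$ and $k$.}
\end{equation}

\subsection{The lower bound}

\begin{prop}\label{lower}
If $\G$ has a non-zero excursion, then $n\geq3$ and $m\geq n+6$.
\end{prop}

\begin{proof}
For a form $g$, the number $x(g)=g(v_j)$ is the same at all times $j$ at which $g$ is alive. It is zero unless $g$ is inner. If $v_j$ is the first non-zero partial sum, the form born at step $j$ has $x>0$. If $v_{j-1}$ is the last one, the form dying at step $j$ has $x<0$.

Let $k$ be the first step at which a form with $x<0$ is born, and call this form $g^-$. Let $l$ be the last step at which a form with $x>0$ dies. Reversing the order of the $\beta_j$ and $v_j$ negates the cones and the function $x$, and it exchanges the roles of $k$ and $l$. We use this symmetry below.

\emph{Step 1: $k<l$.} Suppose that $l\leq k$. A form alive at both times $l-1$ and $l$ is then born before step $k$ and survives step $l$, so it has $x=0$. Thus $v_{l-1}\in\R\beta_l$. The form dying at step $l$ is positive on $v_{l-1}$ and negative on $\beta_l$. This contradicts $v_{l-1}\geq0$.

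\emph{Step 2: the form $p$ dying at step $k$ is inner.} By the choice of $k$ we have $v_{k-1}\in\Gamma_{k-1}$. Suppose that $p=-e_i^*$. Then $x(p)=0$, so $v_{k-1}$ is a non-negative combination of the edges other than $-\beta_k$, and these lie in $\Gamma_k$. Also $c_k\geq0$ by \eqref{sign}. Hence $v_k\in\Gamma_k$, contradicting $x(g^-)<0$. By symmetry, the form $q$ born at step $l$ is inner.

\emph{Step 3: there are at least three inner forms at time $k$.} The only form with $x<0$ at this time is $g^-$, and its edge $\beta_k$ is positive. Expand $v_k\geq0$ in the basis of edges. We find a form $g^+$ with $x(g^+)>0$ whose edge is positive. Suppose that all inner forms had positive edges. These edges generate $\Gamma_k\cap\R^{J_k}$, which by \eqref{coh} would contain $e_i$ for all $i\in J_k$. Since $0\leq v_k\in\R^{J_k}$, we would again get $v_k\in\Gamma_k$. So some inner form $h$ has a negative edge. In particular $n\geq3$. By symmetry there are at least three inner forms at time $l-1$.

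\emph{Step 4: there is a sixth inner form.} By Step 1, the forms $p$ and $q$ are distinct, and neither is alive at any of the times $k,\dots,l-1$. Suppose that $p,q,g^+,g^-,h$ are the only inner forms. Then $g^+,g^-,h$ are the inner forms at all these times, and $g^+$ dies at step $l$. At a step $j$ with $k<j<l$ no inner form dies or is born. So $B_j$ is the first brick containing some index and the last brick containing some index. Thus $c_j=0$ by \eqref{sign}, and $v_k=v_{l-1}$.

If $J_k=J_{l-1}$, the edge of $g^+$ spans the same ray at times $k$ and $l-1$, namely the ray $g^-=h=0$, $g^+>0$ in $\R^{J_k}$. But this edge is positive at time $k$ and is $-\beta_l$ at time $l-1$. Both sets have three elements, so there is $i\in J_k\setminus J_{l-1}$. None of $B_l,\dots,B_m$ contains $i$.

Let $-\beta_j$ be the edge of $h$ at time $k$. Since $h\geq0$ on $\Gamma_{l-1}$, we have $j\geq l$. So both $\beta_j$ and $v_k=v_{l-1}$ lie in the coordinate plane $E=\R^{J_k\setminus\{i\}}$. The forms $g^+$ and $g^-$ vanish on $\beta_j$ and have strictly opposite signs on $v_k$. Their restrictions to $E$ are therefore non-zero negative multiples of each other. So they have strictly opposite signs on a standard basis vector of $E$, contradicting \eqref{coh}.
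\end{proof}

\subsection{Examples of rank three}

For $r\geq2$, consider the quiver $1\xrightarrow{a}2\xrightarrow{b}3$ with loops $\eps_1,\dots,\eps_{r-1}$ at the vertex $3$. Put $w_j=\eps_{j-1}\cdots\eps_1b$ for $1\leq j\leq r$, and $w_{r+1}=0$. Let $A_r$ be the monomial algebra whose non-zero paths are the subpaths of $w_2a$ and of $w_r$.

\begin{prop}\label{three}
The algebra $A_r$ has a non-induced maximal green sequence of length $r+7$.
\end{prop}

\begin{proof}
The projectives $P_1$ and $P_2$ are uniserial, of classes $(1,1,2)$ and $(0,1,r)$. Let $L$ be the quotient of $P_1$ of class $(1,1,1)$, and $U_j$ the quotient of $P_2$ of class $(0,1,j)$. These modules are bricks, since their tops occur only once in them. The sequence $(L,S_2,U_1,P_1)$ is Hom-ordered, because no non-zero quotient of a term is a submodule of a later term. It has the excursion $(1,-1,1,-1)$, with partial sums
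$$(1,1,1),\quad(1,0,1),\quad(1,1,2),\quad 0.$$

Let first $r=2$. The string algebra $A_2$ has no bands, and its strings are the substrings of $a^{-1}b^{-1}\eps_1ba$, up to inversion. By \cite{BR} it has fifteen indecomposables. Six are killed by $\eps_1$. Each of the other nine has a submodule $[j,3]$ with quotient $[i,3]$, where $1\leq i,j\leq3$ and $[i,3]$ is the thin uniserial module with top $S_i$ and socle $S_3$. If $j\leq i$, the quotient embeds in the submodule, so the module is not a brick. Hence there are at most nine bricks.

By (G5) our four bricks lie, in the given order, in a maximal green sequence $(B_1,\dots,B_m)$. It is not induced, so $m=9$ by Proposition \ref{lower}. The bricks not containing $1$ are $S_2,U_1,U_2,S_3$. The projective $P_1$ is the last brick containing $1$, and $S_3\subset U_2\subset P_1$. So $(B_7,B_8,B_9)=(P_1,U_2,S_3)$.

For general $r$, the algebra $A_2$ is both a subalgebra and a quotient of $A_r$. We claim that
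$$(B_1,\dots,B_7,U_2,\dots,U_r,S_3)$$
is a maximal green sequence of $A_r$. For $j\geq2$ the restriction of $U_j$ to $A_2$ is $U_2\oplus S_3^{j-2}$. Also $\Hom(U_j,S_3)=0$, and $\Hom(U_i,U_j)=0$ for $i<j$. So the sequence is Hom-ordered, and it remains to check (G4).

Let $X$ be an $A_r$-module, and form the $t_kX$ over $A_2$. Put $T=t_7X$. A linear form $\lambda$ on $T_3$ that kills $bT_2+w_2aT_1$ defines an $A_2$-morphism $T\to U_2$. If $u$ generates $U_2$, this morphism sends $y\in T_2$ to $\lambda(w_2y)u$ and $z\in T_3$ to $\lambda(\eps_1z)w_1u+\lambda(z)w_2u$. Since $\Hom_{A_2}(T,U_2)=0$, we get $T_3=bT_2+w_2aT_1$. So $\eps_2,\dots,\eps_{r-1}$ kill $T$, and $t_1X\subseteq\dots\subseteq t_7X$ are $A_r$-submodules with the required factors.

The quotient $Y=X/T$ receives no non-zero $A_2$-morphism from $P_1$ or $U_1$. So $Y_1=0$ and $w_2$ is injective on $Y_2$. Suppose more generally that $Y_1=0$ and $w_j$ is injective on $Y_2$, where $2\leq j\leq r$. Any non-zero $y\in Y_2$ with $w_{j+1}y=0$ generates a copy of $U_j$, and $w_j$ remains injective on $(Y/U_j)_2$. Indeed, if $w_jy'=\sum_{i\leq j}\lambda_iw_iy$, then applying $\eps_i$ gives $\lambda_i=0$ for $i<j$, whence $y'=\lambda_jy$. We factor out copies of $U_j$ until $w_{j+1}$ is injective, and then pass to $j+1$. At the end $Y_2=0$, so $Y\in\Filt(S_3)$.
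\end{proof}

\begin{theorem}\label{range}
A maximal green sequence of length $m$ in an abelian length category of rank $n$ is induced by a red path whenever $n\leq2$ or $m\leq n+5$. For all $n\geq3$ and $m\geq n+6$, some algebra of rank $n$ has a non-induced maximal green sequence of length $m$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{lower} and Theorem \ref{crit}. For the second, take $A_{m-n-4}\times\Bbbk^{n-3}$ and append the new simple modules to the sequence of Proposition \ref{three}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras and quivers with no induced sequence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now enlarge an algebra, or a quiver, so that a chosen maximal green sequence survives while the unwanted ones disappear. That multiple arrows obstruct maximal green sequences is known from \cite{Mu,BHIT}, and both constructions build on this idea.

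\subsection{Trivial extensions}

The first construction adds a double arrow between each pair of bricks.

\begin{theorem}\label{rigid}
Let $\G=(B_1,\dots,B_m)$ be a maximal green sequence in $\modd A$. Consider the bimodule $M=\bigoplus_{i<j}\Hom_\Bbbk(B_j,B_i)^{\oplus2}$ and the trivial extension $A'=A\ltimes M$. Then $(B_1,\dots,B_m)$ is a maximal green sequence in $\modd A'$, and it is the only one.
\end{theorem}

\begin{proof}
Write $M_{ij}=\Hom_\Bbbk(B_j,B_i)$. For an $A$-module $Y$ we have
$$M_{ij}\otimes_AY\cong B_i\otimes_\Bbbk\Hom_A(Y,B_j)^*.$$
Let $X$ be an $A'$-module, and form the $t_kX$ over $A$. If $k<j$, then $M_{ij}\cdot t_kX=0$. If $i<j\leq k$, then $M_{ij}\cdot t_kX$ is a quotient of a power of $B_i$, so it lies in $t_{k-1}X$. Hence $M\cdot t_kX\subseteq t_{k-1}X$. So the $t_kX$ are $A'$-submodules with factors in $\Filt(B_k)$, and (G4) gives the first claim.

Now let $\G'$ be any maximal green sequence in $\modd A'$.

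\emph{Step 1: if $B_i$ and $B_j$ occur in $\G'$ and $i<j$, then $B_i$ comes first.} Suppose that $B_j$ comes first. Then there is no non-zero morphism between them in either direction. For $\lambda\in\Bbbk$, let $E_\lambda$ be the $A$-module $B_i\oplus B_j$. Let $(f,f')\in M_{ij}^{\oplus2}$ act on it by $f+\lambda f':B_j\to B_i$, and let the other summands of $M$ act by zero. A morphism $E_\lambda\to E_\mu$ is a scalar on each summand. The two scalars must agree, and they must vanish if $\lambda\neq\mu$. So the $E_\lambda$ are pairwise non-isomorphic bricks, and one of them, say $E$, does not occur in $\G'$.

By (G3), some torsion pair $(\T,\F)$ of $\G'$ has $0\neq tE\neq E$. An $A'$-submodule of $E$ that is not contained in $B_i$ contains $B_i$, because $M_{ij}$ consists of all linear maps. If $tE\subseteq B_i$, then $B_i\notin\F$. So $B_i$ lies in $\T$, as does the earlier brick $B_j$, and $E\in\T$. If $tE\supseteq B_i$, then $B_j\notin\T$. So $B_j$ lies in $\F$, as does the later brick $B_i$, and $E\in\F$. Both cases are impossible.

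\emph{Step 2: every $B_k$ occurs in $\G'$.} Otherwise choose a missing $B_k$ of least dimension, and a torsion pair $(\T,\F)$ of $\G'$ with $0\neq tB_k\neq B_k$. By (G1) and (G2), $tB_k$ has a quotient $B_j$ with $j>k$, and $B_k/tB_k$ has a submodule $B_i$ with $i<k$. Both are smaller than $B_k$, so both occur in $\G'$. Since $B_j\in\T$ and $B_i\in\F$, this contradicts Step 1.

Thus $\G$ is a subsequence of $\G'$. A further brick of $\G'$ would lie in $\T_k\cap\F_k=0$ for some torsion pair of $\G$ in $\modd A'$. Hence $\G'=\G$.
\end{proof}

\begin{cor}\label{unique}
For all $n\geq3$ and $m\geq n+6$ there is an algebra of rank $n$ with exactly one maximal green sequence, which has length $m$ and is not induced.
\end{cor}

\begin{proof}
Apply Theorem \ref{rigid} to the examples of Theorem \ref{range}. The ideal $M$ is nilpotent, so the simple modules, the classes $\beta_k$ and the excursions do not change.
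\end{proof}

\subsection{A quiver with six vertices}

We follow the conventions of \cite{BHIT}. Let $Q$ be a quiver without loops or $2$-cycles. Let $\langle e_i,e_j\rangle$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$, and extend bilinearly. Each vertex carries a $c$-vector, which is $e_i$ at the start. A \emph{green mutation} at a vertex with $c$-vector $c\geq0$ replaces $c$ by $-c$, and every other $c$-vector $c'$ by
$$c'+\max(0,\langle c,c'\rangle)\,c.$$
A \emph{maximal green sequence of $Q$} is a sequence of green mutations after which all $c$-vectors are $\leq0$. We use two known results.
\begin{enumerate}[label=(Q\arabic*)]
\item A maximal green sequence never mutates at the source of a multiple arrow of the current quiver. That is, $\langle c,c'\rangle\leq1$ at every step \cite[Theorem 4]{BHIT}.
\item If $Q$ has a maximal green sequence, the Jacobian algebra of a non-degenerate potential over $\mathbb C$ is finite dimensional. Its maximal green sequences correspond to those of $Q$, and $\beta_k$ is the $c$-vector mutated at step $k$. See \cite[Section 5]{Ke} and \cite[Proposition 4.9]{BST2}.
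\end{enumerate}
We call a maximal green sequence of $Q$ induced if the corresponding sequence in (Q2) is. For acyclic $Q$ the category in (Q2) is $\rep Q$.

From now on, a thin indecomposable representation whose support is a tree is denoted by the list of its vertices, and so is its class.

\begin{ex}\label{square}
Let $\Sigma$ be the square with arrows $1\to2\to3$ and $1\to4\to3$. Writing a bar for a minus sign, its $c$-vectors can be mutated as follows:
\begin{align*}
&(1,2,3,4),\ (\ov1,12,3,14),\ (2,\ov{12},123,14),\ (2,3,\ov{123},14),\\
&(\ov2,23,\ov{123},14),\ (3,\ov{23},\ov1,14),\ (143,\ov{23},4,\ov{14}),\ (143,\ov{23},\ov4,\ov1),\\
&(\ov{143},\ov{23},\ov4,43),\ (\ov1,\ov{23},3,\ov{43}),\ (\ov1,\ov2,\ov3,\ov4).
\end{align*}
This is the maximal green sequence
$$\G_\Sigma=(1,\ 12,\ 123,\ 2,\ 23,\ 14,\ 4,\ 143,\ 43,\ 3).$$
Over any $\Bbbk$ one can also apply (G4) to this Hom-ordered sequence. In a representation $X$, the subrepresentation generated by $X_2$ and $\ker(X_1\to X_4)$ is a direct sum of copies of the first five bricks. The quotient is a direct sum of copies of the last five. The subsequence $(123,2,4,143)$ has the excursion $(1,-1,1,-1)$, so $\G_\Sigma$ is not induced.
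\end{ex}

Consider the linear forms $\zeta=(3,-1,-1,-4)$ and $\omega=(1,4,-3,1)$ on $\Z^4$. Let $\Sigma^+$ be obtained from $\Sigma$ by adding two vertices $z$ and $w$ with
$$\langle e_z,e_i\rangle=2\zeta(e_i),\qquad\langle e_w,e_i\rangle=2\omega(e_i)\quad(1\leq i\leq4),\qquad\langle e_z,e_w\rangle=0.$$

\begin{theorem}\label{six}
The quiver $\Sigma^+$ has a maximal green sequence, and none of its maximal green sequences is induced.
\end{theorem}

\begin{proof}
The values of the two forms along $\G_\Sigma$ are
$$\zeta:\ 3,2,1,-1,-2,-1,-4,-2,-5,-1,\qquad\omega:\ 1,5,2,4,1,2,1,-1,-2,-3.$$
Moreover $\zeta=-1$ on the four $c$-vectors after step $3$, and $\omega=-1$ on those after step $7$. Insert a mutation at $z$ after step $3$ and one at $w$ after step $7$. By these signs, the new mutations change no $c$-vector but their own, and the old ones do not change the $c$-vectors of $z$ and $w$. So we obtain a maximal green sequence of $\Sigma^+$.

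Now take any maximal green sequence of $\Sigma^+$. The pairing of $\pm e_z$ or $\pm e_w$ with an integral vector is even, so it is $\leq0$ as soon as it is $\leq 1$. By (Q1) and induction, mutations at $z$ or $w$ change no other $c$-vector, and mutations in $\Sigma$ do not change the $c$-vectors of $z$ and $w$. So $z$ and $w$ are mutated once each, and the remaining steps form a maximal green sequence $\G'$ of $\Sigma$. Also $\zeta\geq0$ on the bricks of $\G'$ before the mutation at $z$, and $\zeta\leq0$ on those after it.

Let $(\T'_k,\F'_k)$ be the torsion pair of $\G'$ at this moment, and let $(\T_j,\F_j)$ denote those of $\G_\Sigma$. The form $\zeta$ is positive on the non-zero objects of $\T_3$ and negative on those of $\F_3$. Hence $\T'_k\cap\F_3=0=\T_3\cap\F'_k$, which gives $\T'_k=\T_3$. In the same way $\T'_l=\T_7$ for some $l$, and $k<l$.

Suppose that the sequence of $\Sigma^+$ is induced. Phases depend only on classes, so we obtain a stability function on $\rep\Sigma$ that decreases strictly along $\G'$. Choose forms $\theta_j$ for $\G'$ as in Theorem \ref{crit}(d). Each $\theta_j$ is non-negative on $\T'_j$ and negative on the non-zero objects of $\F'_j$. Therefore
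$$\theta_k(e_1+e_3)=\theta_k(123)-\theta_k(e_2)>0>\theta_l(143)-\theta_l(e_4)=\theta_l(e_1+e_3).$$
This contradicts $\theta_k\leq\theta_l$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Red paths for trees and cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call an acyclic quiver $Q$ \emph{red} if every maximal green sequence in $\rep Q$ is induced. Duality reverses Hom-ordered sequences and negates excursions, so $Q$ is red if and only if its opposite is. We write $P_i$ and $I_i$ for the indecomposable projectives and injectives, and put $c(X)=0$ for a brick $X$ outside the sequence at hand.

In a \emph{star} the centre is $0$ and the leaves are $1,2,\dots$. Unless stated otherwise, the centre is a source. The star with three leaves has twelve indecomposables. They are Hom-ordered as follows, with any order inside each group:
\begin{equation}\label{d4}
S_0;\quad I_1,I_2,I_3;\quad N;\quad 012,\ 013,\ 023;\quad P_0;\quad S_1,S_2,S_3.
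\end{equation}
Here $N$ has dimension $2$ at the centre and $1$ at each leaf. Every term after $N$ has a non-zero morphism to $N$.

\subsection{Quivers that are not red}

The first example below is modelled on a configuration of six pseudo-lines that cannot be made approaching, see \cite{As,FPS}. The failure of the conjecture in type $D_4$ is due to \cite{LQ}.

\begin{lem}\label{bad}
The following quivers are not red:
\begin{enumerate}[label=(\roman*)]
\item $1\to2\to3\leftarrow4\leftarrow5$;
\item the quiver $1\to0$, $0\to2$, $0\to3$ of type $D_4$;
\item the quiver $1\to0$, $2\to0$, $4\to3\to0$ of type $D_5$;
\item the star with five leaves.
\end{enumerate}
\end{lem}

\begin{proof}
In the Dynkin cases, by (G5), it suffices to give a Hom-ordered sequence with a non-zero excursion. In (iii), let $M$ be the indecomposable of dimension $2$ at $0$ and $1$ elsewhere.
$$\begin{array}{lll}
\text{(i)}&(12345,\ 2,\ 4,\ 234,\ 123,\ 345)&c=(1,-1,-1,1,-1,-1)\\
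\text{(ii)}&(102,\ 0,\ 03,\ 1023)&c=(1,-1,1,-1)\\
\text{(iii)}&(4301,\ 4302,\ 3,\ 301,\ 302,\ M)\quad&c=(1,1,-2,1,1,-2)
\end{array}$$
The partial sums are non-negative and end at zero. Among the thin terms, no non-zero quotient of a term is a subrepresentation of a later one. A morphism from an earlier term to $M$ lands, at the vertex $0$, in the intersection of two distinct lines. It is therefore zero, since the socle of $M$ is concentrated at $0$.

For (iv), list \eqref{d4} for the leaves $1,2,3$, omitting $S_1$. Then list \eqref{d4} for the leaves $1,4,5$, omitting $S_0$ and $I_1$ and using the order $045,014,015$. The bricks of the first list vanish at $4,5$ and are generated at $0,2,3$. Those of the second vanish at $2,3$ and have $X_0\to X_4\oplus X_5$ injective. So the whole sequence is Hom-ordered.

In any $X$, the subrepresentation generated by $X_2$, $X_3$ and $\ker(X_0\to X_4\oplus X_5)$ is a sum of bricks from the first list. The quotient is a sum of bricks from the second. By (G4) we have a maximal green sequence. Its subsequence $(012,013,023,045,014,015)$ has the excursion $(1,1,-1,1,-1,-1)$.
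\end{proof}

\begin{lem}\label{lift}
Let $Q$ and $Q'$ be acyclic quivers, where $Q'$ is not red. Then $Q$ is not red in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $Q$ is a tree and $Q'$ is a subtree;
\item $Q$ is Dynkin or a cycle, and $Q'$ is obtained by contracting an arrow $\alpha:u\to w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\G$ be a maximal green sequence of $Q'$ with a non-zero excursion.

(a) Add the missing vertices one leaf at a time. Put the new simple at the beginning of the sequence if the leaf is a sink, and at the end if it is a source. Then apply (G4).

(b) Identify $\rep Q'$ with the category $\W$ of representations $X$ of $Q$ in which $X_\alpha$ is bijective. On classes this repeats a coordinate, so the excursion persists. If $Q$ is Dynkin, apply (G5).

Let $Q$ be a cycle. Since $Q'$ is acyclic, $\alpha$ is the only path from $u$ to $w$. The representations $K=\coker(P_w\to P_u)$ and $K'=\ker(I_w\to I_u)$ are thin and uniserial, with $K_w=0=K'_u$. They satisfy $\Hom(K,X)\cong\ker X_\alpha$ and $\Hom(X,K')\cong(\coker X_\alpha)^*$. List the non-zero quotients of $K$ by increasing length, then $\G$, then the non-zero subrepresentations of $K'$ by decreasing length. This sequence is Hom-ordered.

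Given $X$, let $X'$ be generated by $\ker X_\alpha$, and let $X''$ be the largest subrepresentation with $X''_w=\im X_\alpha$. Then $X'\subseteq X''$ and $X''/X'\in\W$. The representation $X'$ is generated by $K$. It thus lives on a linearly oriented path and is generated at its source, so it is a direct sum of quotients of $K$. Dually, $X/X''$ is a direct sum of subrepresentations of $K'$. Now apply (G4).
\end{proof}

\subsection{Quivers that are red}

\begin{prop}\label{typeA}
Let $Q$ be as in Theorem \ref{introclass}(a). Then every excursion on a Hom-ordered sequence in $\rep Q$ is zero.
\end{prop}

\begin{proof}
Number the vertices $1,\dots,n$. Call an index $i\in\{0,\dots,n\}$ \emph{left} if there is an arrow $i\leftarrow i+1$, and \emph{right} otherwise. For $0\leq i<j\leq n$, let $(i,j)$ be the indecomposable with support $\{i+1,\dots,j\}$. Its \emph{type} RR, LR, RL or LL records the kinds of $i$ and $j$. If the supports meet, then $\Hom((a,b),(i,j))\neq0$ exactly when both of the following hold:
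\begin{itemize}
\item $a=i$, or $a<i$ and $i$ is left, or $a>i$ and $a$ is right;
\item $b=j$, or $b>j$ and $j$ is right, or $b<j$ and $b$ is left.
\end{itemize}

\emph{Step 1: an excursion supported on intervals of type RR is zero.} Otherwise discard the bricks with $c=0$, and choose $(i,j)$ with $j$ maximal and then $i$ minimal. Every remaining interval containing $j$ maps non-trivially to $(i,j)$. Also $(i,j)$ maps non-trivially to every remaining interval containing $i+1$. So $c(i,j)=0$ by \eqref{sign}, a contradiction.

\emph{Step 2: the shape of $Q$.} Suppose that there are at least three arrows in each direction, and compare the second arrows of the two directions. The earlier one precedes two arrows of the other direction, which gives a forbidden pattern. So by duality we may assume that there are at most two left indices. If there are two, say $d<d'$, the hypothesis gives $d\leq2$ and $d'\geq n-2$.

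\emph{Step 3: intervals of mixed type.} Let $(i,j)$ have type LR. Let $s$ be the left index strictly between $i$ and $j$ if there is one, and $s=j$ otherwise. If $j\leq s+1$, every interval containing $s$ maps non-trivially to $(i,j)$, so $c(i,j)\geq0$. The only other case is $(i,j)=(d,n)$ with $n=d'+2$. There, $(d',n)$ is the only interval containing $n$ that can precede $(d,n)$, and it does so if both occur. Hence $c(d',n)+c(d,n)\geq0$.

Dualising and reversing the numbering gives $c\leq0$ in type RL. The only exception is $(0,d')$ with $d=2$, where $c(0,d)+c(0,d')\leq0$.

Comparing the coordinates $i$ and $i+1$ of $v_m=0$ gives
\begin{equation}\label{flow}
\textstyle\sum_jc(i,j)=\sum_hc(h,i)\qquad(0<i<n).
\end{equation}
Summing over the left indices, the total of $c$ in type LR equals the total in type RL. So both totals vanish. With at most one left index, Step 1 now finishes the proof. With two, the only possible non-zero coefficients outside type RR are
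$$c(d',n)=-c(d,n)=\sigma,\qquad c(0,d')=-c(0,d)=\tau,\qquad c(d,d')=\sigma-\tau,$$
the last by \eqref{flow}. Here $\sigma,\tau\geq0$, with $\sigma=0$ unless $n=d'+2$, and $\tau=0$ unless $d=2$.

\emph{Step 4: the remaining five intervals.} Let $u_k$ be the contribution of type RR to $v_k$. We show that $u_k\geq0$. Those of $(d,n),(d,d'),(0,d')$ that occur do so in this order. So at the vertices $d+1,\dots,d'$ the difference $v_k-u_k$ takes the successive values $0,-\sigma,-\tau,0$, and $u_k\geq v_k\geq0$ there. As $d$ and $d'$ are left, $u_k(d)=u_k(d+1)$ and $u_k(d'+1)=u_k(d')$.

Only the vertices $1$ and $n$ can remain. If $\sigma=0$, then $u_k(n)=v_k(n)$. If $\sigma>0$, then $u_k(n)=0$ before $(d,n)$ occurs, and $u_k(n)=v_k(n)$ from then on. The vertex $1$ is symmetric.

The contributions of the five intervals add up to zero, so $u_m=0$. By Step 1 all $u_k$ vanish. Then $v_k(d')\geq0$ for all $k$ forces $\sigma=\tau=0$.
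\end{proof}

\begin{lem}\label{star3}
For the star with three leaves, and for its opposite, every excursion on a Hom-ordered sequence is zero.
\end{lem}

\begin{proof}
By \eqref{sign} we have $c\geq0$ on the injectives $S_0,I_i$ and $c\leq0$ on the projectives $P_0,S_i$. Also $c(I_i)+c(N)\geq0$, because if $N$ occurs this is the coordinate $i$ just after $N$. Applying $e_0^*-e_1^*-e_2^*$ to $v_m=0$ gives
$$c(012)+c(P_0)=c(S_0)+c(I_3)-c(S_1)-c(S_2)\geq0.$$
So $c(012)\geq0$, and likewise for $013$ and $023$. Now
\begin{align*}
0=v_m(0)={}&c(S_0)+c(I_1)+\big(c(I_2)+c(N)\big)+\big(c(I_3)+c(N)\big)\\
&+\big(c(012)+c(P_0)\big)+c(013)+c(023)
\end{align*}
is a sum of non-negative terms, so each term is zero. Permuting the leaves, $c$ vanishes on all bricks containing $0$, and then also on the $S_i$.
\end{proof}

\begin{prop}\label{tame}
The star with four leaves and the quivers of Theorem \ref{introclass}(c) are red.
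\end{prop}

\begin{proof}
Let $c$ be an excursion on a maximal green sequence $\G$. Each of these quivers has an infinite family of bricks. For a cycle, take the thin representations with all maps non-zero. For the star, take dimension $2$ at the centre and $1$ at the leaves, with four distinct lines as kernels. By (G3) there are such a brick $R$ and an index $k$ with $0\neq U=t_kR\neq R$. Call $B_1,\dots,B_k$ \emph{early} and the other bricks \emph{late}. Early bricks have no non-zero morphism to $R/U$, and late bricks receive none from $U$.

\emph{The cycle $1\to2\to\dots\to n$, $1\to n$.} Here $U=P_j$ and $R/U=I_{j-1}$ for some $j\geq2$. So every brick of $\G$ vanishes at $j-1$ or at $j$. Delete the arrow $j-1\to j$ and apply Proposition \ref{typeA}.

\emph{The alternating square, with sources $1,3$.} If $U=S_2\oplus S_4$, all bricks of $\G$ are simple and $c=0$. Otherwise, up to symmetry and duality, $U=P_1$ and $R/U=I_3$. Early bricks vanish at $3$ and late bricks vanish at $1$, so $v_k$ is supported on the sinks. If $v_k(i)\neq0$, the simple projective $S_i$ is late, since it is the last brick containing $i$. Append these $S_i$ to the early bricks with coefficients $-v_k(i)$. This gives an excursion in type $A_3$, so $c_1=\dots=c_k=0$ by Proposition \ref{typeA}. What remains is again an excursion in type $A_3$, so $c=0$.

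\emph{The star, with $U_0\neq0$.} Then $U_0$ is a line, and $U$ contains at least three leaves. It does not contain all four, for then $R/U=S_0$ would be a quotient of $U$. So we may assume that $U=P_0/S_4$ and $R/U=I_4$. Early bricks vanish at $4$. A late brick $X$ has $X_0\to X_4$ injective, so either $X=S_4$ or this map is bijective. Applying $e_4^*-e_0^*$ to $v_m=0$ gives $v_k(0)=c(S_4)\leq0$, so both numbers vanish.

Thus $v_k$ is supported on the sinks $1,2,3$. Appending simples as for the square, Lemma \ref{star3} gives $c_1=\dots=c_k=0$. The remaining bricks with $c\neq0$ have $X_0\cong X_4$. Contract the arrow $0\to4$ and apply Lemma \ref{star3} again.

\emph{The star, with $U_0=0$.} Let $S_1=B_l$, say, be the first simple in $\G$ that belongs to a leaf. Then $l\leq k$ and $S_1\subseteq U$. The quotient $R/S_1$ is filtered by $R/U$ and simples at the other leaves, so it lies in $\F_l$. It is the representation $N$ of the star $Q'$ with leaves $2,3,4$.

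Let $X$ be one of $B_1,\dots,B_l$. Its restriction to $Q'$ is a quotient of $X$, so it has no non-zero morphism to $N$. By \eqref{d4} this restriction is a sum of copies of $S_0,I_2,I_3,I_4$. So $X_0\to X_2\oplus X_3\oplus X_4$ is surjective. If this map has a kernel, then $X$ has an injective subrepresentation $S_0$ or $I_1$, and is equal to it. Otherwise $X$ lies in the category $\W$ of representations for which the map is bijective. Since $v_l(1)=0$, we obtain
$$v_l=s\,[S_0]+v_l(2)[I_2]+v_l(3)[I_3]+v_l(4)[I_4],$$
where $s$ is the sum of the coefficients of those of $S_0,I_1$ that occur among $B_1,\dots,B_l$. These coefficients are non-negative by \eqref{sign}.

Each of $S_0,I_2,I_3,I_4$ with a non-zero coefficient in this formula is a quotient of some $B_j$ with $j\leq l$. These objects, followed by $B_{l+1},\dots,B_m$, thus form a Hom-ordered sequence in $\rep Q'$, and the formula gives an excursion on it. By Lemma \ref{star3}, $s=0$ and $c_j=0$ for $j>l$. So $c$ is supported on $\W$. Forgetting the vertex $0$ identifies $\W$ with the representations of the star with sink $1$ and sources $2,3,4$. Lemma \ref{star3} now gives $c=0$.
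\end{proof}

\begin{theorem}\label{class}
An acyclic quiver on a tree or a cycle is red if and only if it appears in the list of Theorem \ref{introclass}.
\end{theorem}

\begin{proof}
The listed quivers are red by Theorem \ref{crit}, Propositions \ref{typeA} and \ref{tame}, and Lemma \ref{star3}. Let $Q$ be outside the list. We use Lemma \ref{lift} and work up to duality.

If $Q$ has type $A$, it contracts to quiver (i) of Lemma \ref{bad}. Let $Q$ be a tree with a vertex $0$ of degree at least three. If $0$ is neither a source nor a sink, then $Q$ contains (ii). So let $0$ be a sink. If $Q$ is a star, it has at least five leaves, so it contains the opposite of (iv). Otherwise $Q$ has a subtree of type $D_5$ with branch vertex $0$. This subtree is (iii), or is (iii) with the arrow $4\to3$ reversed. In the second case, contracting $3\to0$ gives the opposite of (ii).

Finally let $Q$ be a cycle, so that it has at least two arrows in each direction. If two adjacent arrows have the same direction, keep them and any two arrows of the other direction. If not, $Q$ is alternating with at least six arrows, and we keep the first, third, fourth and sixth. Contracting the other arrows gives the square $\Sigma$ of Example \ref{square}, which is not red.
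\end{proof}

\end{document}
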